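\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\T}{\mathbb R/\mathbb Z}

\begin{document}

\title{Gaps, nearest neighbours, and triangular numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, from the sum $1+2+\dots+r$, of the bounds of Balog, Granville and Solymosi for the number of distinct gaps and of distinct nearest neighbour vectors of a finite set, and we remove a logarithm from the second bound.
\end{abstract}

\maketitle

\section{Introduction}

For irrational $\alpha$, the points of
\[
S_\alpha(N)=\{\alpha,2\alpha,\dots,N\alpha\}\subset\T
\]
cut the circle into arcs of at most three different lengths. This is the Three Gaps theorem, proposed by Steinhaus and proved by S\'os \cite{Sos} among others. V\^aj\^aitu and Zaharescu \cite{VZ} showed that only $O(\sqrt N)$ lengths can occur after some of the points are deleted. Balog, Granville and Solymosi \cite{BGS} traced this to the small sumset of $S_\alpha(N)$. They proved two general bounds in terms of
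\[
A+B=\{a+b:\ a\in A,\ b\in B\},
\]
one for gaps on the circle (their Theorem~1) and one for nearest neighbours in any dimension (their Theorem~4). We prove both, in stronger forms, by the same count.

Throughout, $A$ and $B$ are finite and non-empty. If $A\subset\T$ and $a\in A$, the \emph{gap} $g(a)$ is the least positive real number with $a+g(a)\in A$. Thus $D(A)=\{g(a):a\in A\}$ is the set of consecutive differences of $A$.

\begin{theorem}\label{gaps}
Let $A,B\subset\T$, and define $\mu>0$ by $\mu(\mu+1)/2=|B|$. Then
\[
|D(A)|\le\mu\,\frac{|A+B|}{|B|}<\sqrt{2|B|}\ \frac{|A+B|}{|B|}.
\]
In the other direction, some subset of $B$ has at least $\lfloor\mu\rfloor$ distinct gaps.
\end{theorem}

When $B$ is a subgroup and $A\subseteq B$, we have $A+B=B$, so the two parts match exactly. In \cite[Theorem 1]{BGS} it is assumed that $A\subseteq B$, the upper bound is $\sqrt{2|B|}\,|A+B|/|B|+1$, and the lower bound is $\sqrt{2|B|}-1$. That last quantity has to be rounded down: subsets of the subgroup of order $5$ have at most $2<\sqrt{10}-1$ distinct gaps. With this rounding it follows from Theorem~\ref{gaps}, since $\mu>\sqrt{2|B|}-\frac12$.

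\begin{corollary}\label{cor}
Every non-empty $A\subseteq S_\alpha(N)$ has fewer than $2\sqrt{2N}$ distinct gaps.
\end{corollary}

For $t\in(\T)^d$, let $\|t\|$ be the Euclidean length of a shortest representative of $t$ in $\mathbb R^d$. Given $A\subset(\T)^d$ with $|A|\ge2$, choose for each $a\in A$ a point $N_a\in A\setminus\{a\}$ minimizing $\|N_a-a\|$. Ties may be broken in any way. Let $\tau_d$ be the \emph{kissing number}, the largest number of non-zero vectors in $\mathbb R^d$ whose pairwise angles are all at least $\pi/3$.

\begin{theorem}\label{near}
Let $A\subset(\T)^d$ with $|A|\ge2$, and let $0<\epsilon<1$. Then some $A'\subseteq A$ with $|A'|\ge(1-\epsilon)|A|$ satisfies
\[
|\{N_a-a:\ a\in A'\}|\le\frac{2\tau_d}{\epsilon}\,\min_{B\subset(\T)^d}\frac{|A+B|^2}{|A||B|}.
\]
\end{theorem}

The minimum exists. Indeed the ratio is at least $|B|/|A|$, and equals $|A|$ when $|B|=1$, so only its finitely many values with $|B|\le|A|^2$ matter.

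Kabatiansky and Levenshtein \cite{KL} proved that
\[
\limsup_{d\to\infty}\frac{\log_2\tau_d}{d}\le0.402.
\]
Since $\log_2(4/3)>0.415$, this gives $\tau_d\ll(4/3)^d$. Hence Theorem~\ref{near} implies \cite[Theorem 4]{BGS}, which has, for small $\epsilon$, the factor $O\big((4/3)^d\,\frac1\epsilon\log\frac1\epsilon\big)$ in place of $2\tau_d/\epsilon$. This estimate for $\tau_d$ is quoted in \cite{BGS} as well. We need it only for the comparison just made, and the proofs below use no outside results.

An example in Section~4 shows that, for $d=1$, Theorem~\ref{near} is sharp up to an absolute constant.

\section{The squeezing argument and its relatives}

Our starting point is an observation of Ruzsa, Shakan, Solymosi and Szemer\'edi \cite[\S4]{RSSS}, often called \emph{squeezing}. Suppose that the gaps of $A$ are distinct, and that $g(a)$ is the $j$th smallest. Adding each of the $j$ smallest gaps to $a$ produces $j$ points in $(a,a+g(a)]$. These arcs are disjoint, so $|A+A-A|\ge1+2+\dots+|A|$.

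That argument needs three summands, and the earlier bounds for $A+B$ go by other routes. Solymosi \cite{Sol}, and then \cite{BGS}, split $A+B$ into nearly equal blocks, count the translated gaps lying inside a block, and then choose the number of blocks. Ruzsa and Solymosi \cite{RS} use the crossing number inequality. The shortest argument we know, and the closest to ours, is in \cite[\S2]{RSSS}. It weighs a translated gap by the number of points of $A+B$ inside it, sets a threshold, shows that many weights lie below the threshold, and counts the intervals of such small weight. The last two proofs give the right order of magnitude but lose the constant $\sqrt2$.

For nearest neighbours, the only proof we know is that of \cite{BGS}. It attaches an exceptional subset of $A$ to each $b\in B$, covers most of $A$ greedily by sets which each contribute few vectors, and estimates the uncovered part by a recursion. The covering is the source of the logarithm.

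We keep the weights of \cite{RSSS} and \cite{BGS}, and their upper bounds for the total weight. What we add is that squeezing works inside $A+B$ itself, \emph{one sum at a time}. If
\[
c=a_1+b_1=\dots=a_r+b_r,
\]
then every $c+g(a_i)=(a_i+g(a_i))+b_i$ already lies in $A+B$. This bounds the total weight from below directly. Theorem~\ref{gaps} then needs no blocks, threshold or parameter to optimize, and Theorem~\ref{near} needs no covering or recursion.

\section{Counting the gaps of $A$}

\begin{proof}[Proof of the upper bound in Theorem \ref{gaps}]
Put $S=A+B$. From the arcs $(a,a+g(a)]$ take one of each length, and translate these by every $b\in B$. Weigh each of the resulting $|D(A)||B|$ arcs by the number of points of $S$ it contains.

Arcs with the same $b$ are disjoint, so the total weight is at most $|B||S|$. The $r(c)$ arcs starting at a given $c\in S$ have different lengths and end in $S$, so their weights are different positive integers. Therefore
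\[
|B|\ \ge\ \frac1{|S|}\sum_{c\in S}\frac{r(c)(r(c)+1)}2\ \ge\ \frac{\bar r(\bar r+1)}2
\]
by convexity, where $\bar r=|D(A)||B|/|S|$ is the mean of $r(c)$. This says that $\bar r\le\mu$.
\end{proof}

\begin{proof}[Deduction of Corollary \ref{cor}]
Take $B=S_\alpha(N)$. Then $|B|=N$ and $A+B\subseteq S_\alpha(2N)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{gaps}]
We use the greedy construction of \cite{BGS}. Start at a point of $B$ and make $m=\lfloor\mu\rfloor$ anticlockwise jumps, each time to the first point of $B$ that gives a new jump length. Only $j-1$ lengths are forbidden at the $j$th jump, so it advances at most $j$ places along $B$. Since $1+\dots+m\le|B|$, we make at most one full turn. Hence the $m$ jump lengths are all gaps of the set of points visited.
\end{proof}

\section{Nearest neighbour vectors}

Write $v_a=N_a-a$. The role of the arcs is now played by the punctured balls
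\[
U_a=\{z\in(\T)^d:\ 0<\|z-a\|\le\|v_a\|\},\qquad a\in A.
\]
These may overlap, but only boundedly. The following standard fact is essentially \cite[Corollary 3]{BGS}, and we include its proof.

\begin{lemma}\label{overlap}
No point lies in $U_a$ for more than $\tau_d$ elements $a\in A$.
\end{lemma}

\begin{proof}
Suppose that $z\in U_{a_1}\cap\dots\cap U_{a_k}$ with the $a_i$ distinct, and let $x_i\in\mathbb R^d\setminus\{0\}$ be a shortest representative of $a_i-z$. For $i\ne j$,
\[
|x_i-x_j|\ge\|a_i-a_j\|\ge\|v_{a_i}\|\ge|x_i|.
\]
Squaring gives $2x_i\cdot x_j\le|x_j|^2$, and by symmetry $2x_i\cdot x_j\le|x_i|^2$. Hence $2x_i\cdot x_j\le|x_i||x_j|$, so the angle between $x_i$ and $x_j$ is at least $\pi/3$. Thus $k\le\tau_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
Let $B$ attain the minimum, put $S=A+B$, and define
\[
w(a)=\sum_{b\in B}|S\cap(U_a+b)|,\qquad L=\frac{\tau_d|B||S|}{\epsilon|A|}.
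\]
Applying Lemma~\ref{overlap} to $s-b$, for each $(s,b)\in S\times B$, gives
\[
\sum_{a\in A}w(a)\le\tau_d|B||S|=\epsilon|A|L.
\]
So $A'=\{a\in A:\ w(a)\le L\}$ has at least $(1-\epsilon)|A|$ elements.

Let $T\subseteq A'$ contain one element for each value taken by $v_a$ on $A'$. For $c\in S$, list its $r=r(c)\ge0$ representations
\[
c=a_1+b_1=\dots=a_r+b_r\qquad(a_i\in T,\ b_i\in B)
\]
so that $\|v_{a_1}\|\le\dots\le\|v_{a_r}\|$. The points $c+v_{a_i}=N_{a_i}+b_i$ are distinct elements of $S$. The first $j$ of them lie in $U_{a_j}+b_j$, which is the punctured ball of radius $\|v_{a_j}\|$ about $c$. So these representations contribute at least $1+2+\dots+r\ge r^2/2$ to $\sum_{a\in T}w(a)$. As $\sum_{c\in S}r(c)=|T||B|$, the Cauchy--Schwarz inequality gives
\[
|T|L\ \ge\ \sum_{a\in T}w(a)\ \ge\ \frac12\sum_{c\in S}r(c)^2\ \ge\ \frac{|T|^2|B|^2}{2|S|}.
\]
Therefore
\[
|T|\le\frac{2L|S|}{|B|^2}=\frac{2\tau_d}{\epsilon}\cdot\frac{|A+B|^2}{|A||B|}.\qedhere
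\]
\end{proof}

\begin{example}
To see that Theorem~\ref{near} is sharp, we combine an idea from Ruzsa's construction (see \cite{Sol} and \cite[\S3]{RSSS}) with the padding used in the last example of \cite{BGS}.

Let $p$ be a prime, let $m\ge2$ be an integer, and let $B\subset\T$ be the subgroup of order $n=2m^2$. Choose $0<s_0<\dots<s_{p-1}<1/n$ with $1,s_0,\dots,s_{p-1}$ linearly independent over $\mathbb Q$, and extend the sequence by $s_{i+p}=s_i+1/n$. Modulo $1$ the $s_i$ form a set $S$ of $2pm^2$ points, which is a union of $p$ cosets of $B$. If $p\nmid j$, the number $s_{i+j}-s_i$ determines $i$ modulo $p$ by independence, and then determines $j$ by monotonicity.

Now walk along $S$ from $s_0$. For each of the first $m$ positive integers $j$ not divisible by $p$, make $p$ successive jumps of $j$ places. These $p$ jumps start at different indices modulo $p$, so all $pm$ jumps have different lengths. Together they advance at most $p(1+3+\dots+(2m-1))=pm^2$ places, which is half of the circle. Complete the turn one place at a time, and let $A$ be the set of points visited. Then
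\[
pm^2\le|A|\le2pm^2,\qquad A+B\subseteq S,\qquad\frac{|A+B|^2}{|A||B|}\le2p.
\]

At each of the $pm-1$ points joining two of the first $pm$ jumps, $v_a$ is either the length of the outgoing jump or minus the length of the incoming one. These lengths are distinct and lie in $(0,\frac12)$, so the $pm-1$ vectors are distinct modulo $1$. Take $\epsilon=1/(8m)$. Every $A'\subseteq A$ with $|A'|\ge(1-\epsilon)|A|$ omits at most $pm/4$ points, and so retains at least
\[
pm-1-\frac{pm}4\ge\frac{pm}2
\]
distinct vectors. Since $\tau_1=2$, the bound in Theorem~\ref{near} is at most $64pm$. As $p$ and $m$ can be chosen independently, neither the dependence on $\epsilon$ nor that on $\min_B|A+B|^2/(|A||B|)$ can be improved by more than a constant factor.
\end{example}

\end{document}
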